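\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\Large \bf The Minimum KK-gluon Signal at the LHC}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive lower bounds on the $t\bar t$ signal of the Kaluza-Klein gluon
that hold for an arbitrary warp factor and include the entire KK tower and
its interference with QCD. If the light quarks are on the UV brane and the
$t_R$ is on the IR brane, the $q\bar q\to t_R\bar t_R$ rate exceeds its QCD
value by at least a factor $(M^4+M^2\Gamma^2)/[(M^2-s)^2+M^2\Gamma^2]$ for
all $s\le 2M^2$. Here $M$ and $\Gamma$ are the mass and total width of the
lightest resonance, and no coupling or branching ratio enters. We also bound
the signal for bulk quarks, and the top helicity asymmetry. The bounds are
sharp. A parton-level estimate with statistical errors only indicates that
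3 ab$^{-1}$ suffice to discover this minimum signal for $M$ up to about
7.5 TeV at $\Gamma=0.17M$, and 6.8 TeV at $\Gamma=0.5M$. The helicity
asymmetry, which needs no prediction of the parton luminosities, establishes
the chirality of the coupling up to about 6 TeV.
\end{abstract}

\section{Introduction}

A warped extra dimension \cite{RS} with Standard Model fields in the bulk
\cite{DHR,flavor} can explain both the weak scale and the pattern of quark
masses. The light quarks then sit near the UV brane and the top near the IR
brane. The Kaluza-Klein (KK) gluon is produced from the former and decays
mostly to the latter.

Lillie, Randall and Wang \cite{LRW} studied this signal in the
Randall-Sundrum (RS) geometry, with couplings $(-0.2,\,1,\,4)g_s$ to the
light quarks, $t_L$ and $t_R$, and with $\Gamma/M=0.17$. We will call this
the benchmark. They found a reach of 5 TeV with 100 fb$^{-1}$, given a
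rejection of 10 against dijets, and a chirality measurement up to 2--3 TeV
(see also \cite{Agashe}). CMS has since excluded a similar model below
5.5 TeV \cite{CMS}, and projects a discovery reach of 5.7 TeV with
3 ab$^{-1}$ \cite{HL}.

Each of these results refers to one resonance with chosen couplings, and the
CMS search neglects its interference with QCD. The resonance changes
considerably if one adds brane kinetic terms \cite{LST}, deforms the metric
\cite{deBlas}, or opens further decay channels \cite{broad}. Interference
gives a signal well below the peak \cite{LST,interference}, but there the
higher KK modes also contribute, with either sign. It is therefore natural
to ask how much signal a warped dimension guarantees.

In this paper we determine the minimum. We first bound the tree amplitude
for bulk fermions in any geometry. We then resum the widths of all the
modes. For a fully composite $t_R$ the resulting bound depends only on the
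position of the first pole. At equal mass and width it exceeds the resonant
benchmark signal at every energy up to the peak, by a factor of 10 at
$m_{t\bar t}=M/2$.

We will also construct rate and helicity tests whose significance is bounded
below for all these geometries at once. The bounds are derived analytically,
at leading order in QCD and for $m_t^2\ll s$. The masses in TeV are
estimates, which rely in addition on a parameterization of the parton
luminosity, efficiency and background.

\section{Couplings between fermions and the KK tower}
\label{sec:couplings}

We take the gluon action
\begin{equation}
S=\frac1{g_s^2}\int d^4x\,dz\left[-\frac14\,w(z)F^a_{\mu\nu}F^{a\,\mu\nu}
+\frac12\,\tilde w(z)\,\eta^{\mu\nu}F^a_{\mu z}F^a_{\nu z}\right],
\qquad \int w\,dz=1,
\end{equation}
on a finite interval, with color unbroken. The functions $w$ and $\tilde w$
are positive and continuous, and $w$ may also contain non-negative delta
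functions at the two ends. This covers any warp factor and dilaton profile,
and brane kinetic terms of any size.

Let $d\xi=dz/\tilde w$ and $d\mu=w\,dz$, with the UV brane at $\xi=0$ and
the IR brane at $\xi=R$. The wavefunctions $\chi_n$ satisfy
$-d\chi_n'=m_n^2\chi_n\,d\mu$ and are orthonormal with respect to $\mu$,
with $\chi_0=1$. A chiral fermion zero mode $f$ has a probability
distribution $\rho_f$ in $\xi$, made of a bulk density and possibly weights
on the branes. Its coupling in units of $g_s$ is
$g_{f,n}=\int\chi_n\,d\rho_f$. We measure its localization relative to the
massless gluon by
\begin{equation}
h_f(\xi)=\mu([0,\xi])-\rho_f([0,\xi]),\qquad
\int\chi\,d(\rho_f-\mu)=\int_0^R h_f\,\chi'\,d\xi .
\label{eq:h}
\end{equation}
The second relation is an integration by parts. A fermion displaced toward
the IR has $h_f\ge0$, and one displaced toward the UV has $h_f\le0$.

In RS without brane terms, $\mu$ is uniform in $\ln z$ over a range
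$L=\pi kr_c=35.4$. The fermion density is proportional to
$z^{1+2\nu}d\ln z$, with $\nu$ the bulk mass parameter. Thus $h_f$ has the
sign of $\nu+1/2$.

Exchange of the whole tower multiplies the QCD amplitude for
$q\bar q\to f\bar f$ by
\begin{equation}
F_f(s)=\iint G_s\,d\rho_q\,d\rho_f,\qquad
G_s(\xi,\xi')=\sum_{n\ge0}\frac{s\,\chi_n(\xi)\chi_n(\xi')}{s-m_n^2}.
\label{eq:F}
\end{equation}
To perform the sum, we use the solutions of the mode equation that start
from either brane:
\begin{align}
u_s(\xi)&=1-s\int_0^\xi A_s\,d\xi', & A_s(\xi)&=\int_{[0,\xi]}u_s\,d\mu,
\notag\\
v_s(\xi)&=1-s\int_\xi^R B_s\,d\xi', & B_s(\xi)&=\int_{(\xi,R]}v_s\,d\mu .
\label{eq:uv}
\end{align}
A star will denote the value at $s=m_1^2$. In Appendix~\ref{app} we show
that
\begin{equation}
G_s=\frac{u_s(\xi_<)\,v_s(\xi_>)}{D(s)},\qquad
D(s)=\int v_s\,d\mu=\prod_{n\ge1}\Big(1-\frac{s}{m_n^2}\Big).
\label{eq:G}
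\end{equation}
We also show that $A_*$ and $B_*$ are positive and proportional to each
other for $0<\xi<R$, and that for $0\le s\le m_1^2$
\begin{equation}
\frac{A_s}{A_*}\ge1\ \text{is non-decreasing in }\xi,\qquad
\frac{B_s}{B_*}\ge1\ \text{is non-increasing in }\xi .
\label{eq:compare}
\end{equation}

Finally, we define the degree of compositeness of $f$ as its coupling to the
first mode divided by that of a field on the IR brane:
\begin{equation}
\kappa_f=\frac{g_{f,1}}{\chi_1(R)}=\int v_*\,d\rho_f
=m_1^2\int_0^R h_fB_*\,d\xi\ \le\ 1 .
\label{eq:kappa}
\end{equation}
In RS $\chi_1(R)\simeq8.4$ \cite{DHR}, so the benchmark has
$\kappa_R\simeq0.47$ and $\kappa_L\simeq0.12$.

\section{Discovery}

\subsection{Cross section}

The tower does not affect $gg\to t\bar t$ at tree level. If both light-quark
chiralities have the same profile, the annihilation cross section is
\begin{equation}
\frac{d\hat\sigma}{d\cos\theta}=\frac{\pi\alpha_s^2}{9s}\,(1+\cos^2\theta)\,
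[1+r(s)],\qquad r=\frac{|F_R|^2+|F_L|^2}{2}-1,
\label{eq:xsec}
\end{equation}
where $R$ and $L$ label the top chirality. A lower bound on the excess $r$
at each $s$ therefore survives any choice of parton densities and of cuts on
the top momenta.

We first put the light quarks on the UV brane. Suppose that $\kappa_f\ge0$,
and that $h_f$ is either non-negative or changes sign once, from positive to
negative. Then in every geometry
\begin{equation}
\boxed{\,F_f(s)\ \ge\ 1+\kappa_f\,\frac{s}{m_1^2-s},\qquad 0\le s<m_1^2.\,}
\label{eq:bound1}
\end{equation}
The condition on $h_f$ holds, for arbitrary gluon brane terms, whenever
$d\rho_f/d\mu$ grows toward the IR in the bulk and $f$ has no weight on the
UV brane. In that case $h_f$ starts non-negative, and once it begins to fall
it keeps falling.

To prove the bound, set $\xi_<=0$ in Eq.~\eqref{eq:G} and use
Eq.~\eqref{eq:h}:
\begin{equation}
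F_f-1=\frac1{D}\int v_s\,d(\rho_f-\mu)=\frac{s}{D}\int_0^R h_fB_s\,d\xi .
\label{eq:linear}
\end{equation}
Let $\lambda\ge1$ be the value of $B_s/B_*$ where $h_f$ changes sign, or
$\lambda=1$ if $h_f\ge0$. By Eq.~\eqref{eq:compare},
$h_f(B_s-\lambda B_*)\ge0$ everywhere. The integral is then at least
$\lambda\kappa_f/m_1^2\ge\kappa_f/m_1^2$. The product in Eq.~\eqref{eq:G}
gives $0<D\le1-s/m_1^2$, and Eq.~\eqref{eq:bound1} follows.

The bound cannot be improved. Let the brane kinetic terms dominate, so that
$\mu\to\mu_0\delta_0+\mu_R\delta_R$. Then $B_s\to\mu_R$ for all $s$ and
$D\to1-sR\mu_0\mu_R$, and each inequality becomes an equality. The profile
$\rho_f=\kappa\delta_R+(1-\kappa)\mu$ realizes any $\kappa\in[0,1]$. This
limit is the two-site model \cite{twosite}, which thus gives the least
signal of all geometries.

As a check, the residue of Eq.~\eqref{eq:G} at the first pole gives
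\begin{equation}
-g_{q,1}\,g_{f,1}=\kappa_f\prod_{n\ge2}\Big(1-\frac{m_1^2}{m_n^2}\Big)^{-1}.
\end{equation}
In RS at large $L$ the masses are proportional to the zeros $j_n$ of $J_0$,
and the product is $2/[j_1J_1(j_1)]=1.60$. This agrees with the known
couplings, $0.19\times8.4$.

The light quarks may also be moved into the bulk. Assume $h_q\le0\le h_f$
and write $y=s/m_1^2$. From Eq.~\eqref{eq:G},
\begin{equation*}
\partial_\xi\partial_{\xi'}G_s=-s\,\delta(\xi-\xi')
-s^2A_s(\xi_<)B_s(\xi_>)/D .
\end{equation*}
Since $\int G_s\,d\mu=1$, we can apply Eq.~\eqref{eq:h} in both variables:
\begin{equation}
F_f-1=a_fy+\frac{s^2}{D}\iint|h_q(\xi)|\,h_f(\xi')A_s(\xi_<)B_s(\xi_>)\,
d\xi\,d\xi',
\end{equation}
with $a_f=m_1^2\int|h_q|h_f\,d\xi$. Replacing $A_sB_s$ by $A_*B_*$ can only
lower the double integral. It then factorizes, because $A_*\propto B_*$.
With $\eta=m_1^2\int|h_q|A_*\,d\xi=\int u_*\,d\rho_q$ we obtain
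\begin{equation}
F_f\ \ge\ 1+a_fy+\eta\,\kappa_f\,\frac{y^2}{1-y}.
\label{eq:bulk}
\end{equation}
Now let $\delta_q=m_1^2\int\xi\,d\rho_q$. From $A_*\le A_0\le1$ we have
$u_*\ge1-m_1^2\xi$, so $\eta\ge1-\delta_q$. From
$|h_q|=B_0-\rho_q((\xi,R])$, $B_0\ge B_*$ and $h_f\le1$ we have
$a_f\ge\kappa_f-\delta_q$. Hence Eq.~\eqref{eq:bound1} holds with $\kappa_f$
replaced by $\kappa_f-\delta_q$.

In RS, with the IR brane at $z=1$, we have $d\xi=Lz\,dz$ and $m_1^2=6.0$.
Then $\delta_q\simeq3L\langle z^2\rangle_q$, which is at most $0.01$ for
$\nu_q\le-0.6$, and we neglect it from now on. Using
$|h_q|=\ln(1/z)/L$ and $h_f\simeq1-z^{1+2\nu}-\ln(1/z)/L$ gives
\begin{equation}
a_f=6.0\left[\frac14-\frac1{(3+2\nu)^2}-\frac1{4L}\right].
\end{equation}
The benchmark couplings correspond to $\nu_R=0$ and $\nu_L=-0.4$
\cite{LST}, for which $a_R=0.79$ and $a_L=0.22$.

\subsection{Finite widths}

The loop of a massless chiral quark has an absorptive part proportional to
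$s$. It adds $i\gamma s\,g_{f,n}g_{f,n'}$ to the inverse propagator
$(s-m_n^2)\delta_{nn'}$, with $\gamma=\alpha_s/12$. We keep the whole
matrix, since broad resonances mix through their common decay channels
\cite{nearby}.

Suppose the light quarks are on the UV brane and the $t_R$ is on the IR
brane. Allow decays to any number of other light fields on either brane. By
completeness of the $\chi_n$, resumming all of these absorptive parts is the
replacement
\begin{equation}
\mu\ \to\ \hat\mu=\mu+i\gamma_{\rm UV}\delta_0+i\gamma_{\rm IR}\delta_R,
\qquad\gamma_{\rm UV},\gamma_{\rm IR}\ge0 .
\end{equation}
The dispersive parts renormalize the brane kinetic terms, which are already
arbitrary, and we neglect their logarithmic running. Fields with a flat
profile have no tree coupling to a single massive mode, and we omit their
loops along with the other QCD corrections.

The first formula in Eq.~\eqref{eq:G} remains valid for complex $\hat\mu$.
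Since $u_s(0)=v_s(R)=1$, the brane-to-brane amplitude is $1/\hat D(s)$. We
divide by $1/\hat D(0)$, the value for a massless gluon dressed by the same
loops. The factorization proved in Appendix~\ref{app} then gives
\begin{equation}
F_R(s)=\prod_n\frac{s_n}{s_n-s},\qquad
{\rm Re}\,s_n>0,\quad{\rm Im}\,s_n\le0,
\label{eq:product}
\end{equation}
where $s_n$ are the exact complex poles.

Let $s_1=M^2-iM\Gamma$ be the lightest pole, meaning that
${\rm Re}\,s_n\ge M^2$ for all $n$. We have
$|s_n|^2-|s_n-s|^2=s\,(2\,{\rm Re}\,s_n-s)$, so every factor in
Eq.~\eqref{eq:product} has modulus at least one for $0\le s\le2M^2$.
Keeping only the first factor,
\begin{equation}
\boxed{\,|F_R(s)|^2\ \ge\ 1+\frac{s\,(2M^2-s)}{(M^2-s)^2+M^2\Gamma^2},
\qquad0\le s\le2M^2.\,}
\label{eq:bound2}
\end{equation}
This holds through the peak, for any width. It is again sharp, because in
the two-site limit $\hat D=\hat\mu_0+\hat\mu_R-sR\hat\mu_0\hat\mu_R$ has a
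single zero. If the brane self-energies depend on energy, as they do near a
threshold, the argument applies at each $s$ separately, with $M$ and
$\Gamma$ the running mass and width.

For a flat third-generation doublet $F_L=1$, and $r$ is at least half the
last term in Eq.~\eqref{eq:bound2}. The benchmark resonance without
interference gives instead
\begin{equation}
r_{\rm res}=\frac{0.34\,s^2}{(M^2-s)^2+M^2\Gamma^2},
\label{eq:res}
\end{equation}
where $0.34=0.2^2(4^2+1^2)/2$. At equal $M$ and $\Gamma$ we find
$r/r_{\rm res}\ge(2M^2-s)/(0.68\,s)$. This is $1.47$ at the peak and $10$ at
$\sqrt s=M/2$.

For a bulk $t_R$ we can bound the effect of its own loop, which dominates
the benchmark width. Let $K=\sum_{n\ge1}g_{R,n}^2\,s/(m_n^2-s)$. With the
same normalization, the geometric series multiplies $F_R$ by
$(1+i\gamma)/[1+i\gamma(1-K)]$. Below $m_1^2$ we have
\begin{equation*}
0\le\gamma K\le\frac{\bar\gamma\,y}{1-y},\qquad
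\bar\gamma=\gamma m_1^2\sum_{n\ge1}\frac{g_{R,n}^2}{m_n^2}
=\gamma m_1^2\int h_R^2\,d\xi .
\end{equation*}
So $|F_R|^2$ is divided by at most $1+\bar\gamma^2y^2/(1-y)^2$. The
benchmark has $\bar\gamma=0.11$ for $\alpha_s=0.08$, and the reduction is
below 1\% for $y\le0.46$.

\subsection{Extracting the signal}
\label{sec:extract}

The results above can all be put in the form
\begin{equation}
r(s)\ \ge\ r_0(s)=\frac{s}{\Lambda^2-s}.
\label{eq:r0}
\end{equation}
There are three cases.
\begin{itemize}
\item For a brane $t_R$ and a flat $t_L$, $\Lambda^2=M^2+\Gamma^2$. After
clearing denominators, Eq.~\eqref{eq:r0} follows from
Eq.~\eqref{eq:bound2} whenever $s\le M^2-\Gamma^2$.
\item For bulk tops that both obey Eq.~\eqref{eq:bound1},
$\Lambda^2=m_1^2/\kappa_R$ at tree level, for $s<m_1^2$.
\item For the benchmark, Eq.~\eqref{eq:bulk} bounds $r$ by a power series in
$y$ with coefficients $1.0$, $0.92$, and then at least $0.98$. The $k$th
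exceeds $0.95^k$, so we may take $\Lambda^2=m_1^2/0.95$.
\end{itemize}

Following Ref.~\cite{LRW}, we parameterize the top identification. Let
$dN=\epsilon{\cal L}\,d\sigma_{q\bar q}$ count the selected QCD
$q\bar q\to t\bar t$ events, for efficiency $\epsilon$ and integrated
luminosity ${\cal L}$. Let the total background, with gluon fusion and
fakes, be $b\,dN$, where $b\ge1$.

We give each event the weight $f=r_0/(b+r_0)$, which does not refer to the
geometry. The significance $Z$ is the expected excess in the sum of weights,
divided by its standard deviation with the signal present. Define
$Q=\int dN\,r_0f$ and $E=\int dN\,(r-r_0)f\ge0$. The excess is $Q+E$. Since
$f<1$, the Poisson variance $\int dN\,(b+r)f^2$ is at most $Q+E$. Therefore
$Z^2\ge Q$. Expanding $Q$ in powers of $s/\Lambda^2$, all terms are
positive, so
\begin{equation}
Z^2\ \ge\ Q\ \ge\ \frac{\epsilon{\cal L}}{b\,\Lambda^4}
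\left[\Sigma_2+\Big(2-\frac1b\Big)\frac{\Sigma_3}{\Lambda^2}\right],
\qquad\Sigma_k=\int s^k\,d\sigma_{q\bar q}.
\label{eq:Z}
\end{equation}
One test thus covers every geometry, and its reach in $\Lambda$ grows as
${\cal L}^{1/4}$.

We now estimate the size of Eq.~\eqref{eq:Z} in the window
$2.5<\sqrt s<5$ TeV. The $q\bar q$ luminosity can be read off from the
production of a narrow $Z'$ of mass $\sqrt s$, for which
$\hat\sigma=(4\pi^2/3)(\Gamma_{q\bar q}/M_{Z'})\,\delta(s-M_{Z'}^2)$.
Comparison with Eq.~\eqref{eq:xsec} gives
\begin{equation}
\frac{d\sigma_{q\bar q}}{d\ln s}=\frac{2\alpha_s^2}{9\pi}\,
\frac{M_{Z'}}{\Gamma_{q\bar q}}\,\sigma_{Z'} .
\end{equation}
For Standard Model couplings and $\alpha_s=0.08$ the coefficient is $0.14$
for up quarks and $0.11$ for down quarks, and we use $0.13$.

Equation (2.8) of Ref.~\cite{FR} gives the NLO values
$\sigma_{Z'}=0.7$ fb for 5 TeV at $\sqrt S=13$ TeV, and $0.086$ fb for
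30 TeV at $\sqrt S=100$ TeV. Ignoring scaling violations, these imply
$S\sigma_{Z'}\propto(M_{Z'}/\sqrt S)^{-8}$. At $\sqrt S=14$ TeV we therefore
adopt
\begin{equation}
\frac{d\sigma_{q\bar q}}{d\ln s}\simeq0.14\ {\rm fb}
\left(\frac{5\ {\rm TeV}}{\sqrt s}\right)^{8}.
\label{eq:lumi}
\end{equation}
Below 4.2 TeV this is an extrapolation. It gives $\Sigma_2=660$ fb TeV$^4$
and $\Sigma_3/\Sigma_2=10$ TeV$^2$.

We take ${\cal L}=3$ ab$^{-1}$ and $\epsilon=0.1$. The latter is the product
of $0.61$ for a cut $|\cos\theta|<0.7$, a lepton-plus-jets branching ratio
of $0.3$, and a top-tagging efficiency of $0.55$ \cite{CMS}. With this cut
the partonic $gg$ and $q\bar q$ cross sections are nearly equal. For
comparable parton luminosities the irreducible background then gives
$b\simeq2$, and $b=3$ allows as many fakes as $q\bar q$ events. The reach
is shown in Table~\ref{tab}.

\begin{table}[ht]
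\begin{center}
\begin{tabular}{l|ccc}
 & $b=2$ & $b=3$ & $b=5$\\ \hline
Rate & 8.3 & 7.6 & 6.8\\
Helicity (Section~\ref{sec:helicity}) & 6.7 & 6.2 & 5.6
\end{tabular}
\end{center}
\caption{\label{tab}The value of $\Lambda$ in TeV at which the lower bound
on $Z$ equals 5, using Eq.~\eqref{eq:lumi} and
$\epsilon{\cal L}=300$ fb$^{-1}$. Errors are statistical only.}
\end{table}

For $b=3$ and a brane $t_R$ in any geometry, the reach is $M\simeq7.5$ TeV
at $\Gamma=0.17M$ and $6.8$ TeV at $\Gamma=0.5M$. For the benchmark it is
$7.4$ TeV. At that mass the resonance term of Eq.~\eqref{eq:res} gives only
$Z^2\le\int dN\,r_{\rm res}^2/b\simeq0.4$ in the same window. Almost all of
the significance is thus additional to that of a peak search.

The reach depends weakly on the inputs. Halving $\epsilon{\cal L}$ lowers it
by about 15\%, and an exponent of 7 in Eq.~\eqref{eq:lumi} lowers it by
about 10\%. However, at the edge of the reach the excess rises only from 4\%
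to 25\% of the background across the window. The rate test then needs a
background prediction at the percent level, which is beyond present parton
densities. The next test avoids this requirement.

\section{Chirality of the coupling}
\label{sec:helicity}

QCD produces equal numbers of left- and right-handed tops, whatever the
parton luminosities. The tower produces a surplus $\Delta\,dN$ of
right-handed ones, where $\Delta=(|F_R|^2-|F_L|^2)/2$.

Suppose that both chiralities obey Eq.~\eqref{eq:bound1} and that the $t_R$
lies further toward the IR, $h_R\ge h_L$. Equation~\eqref{eq:linear} is
linear in $h_f$, so the same proof applies to $h_R-h_L$. Since
$F_R+F_L\ge2$, at tree level
\begin{equation}
\Delta(s)\ \ge\ F_R-F_L\ \ge\ (\kappa_R-\kappa_L)\frac{s}{m_1^2-s},
\qquad 0\le s<m_1^2 .
\label{eq:bound3}
\end{equation}
The higher modes can never reverse the polarization below the first pole.
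Its sign identifies the more composite chirality in every geometry.

For a flat $t_L$ we have $\Delta=r$, so Eqs.~\eqref{eq:bound2} and
\eqref{eq:r0} bound the asymmetry with the widths included. We take this
case for the rest of the section.

Let $\theta_\ell$ be the lepton angle in the rest frame of its parent,
measured from the parent's direction of flight. Lepton isolation is not
needed \cite{boosted}, since at large boost
\begin{equation}
1+\cos\theta_\ell=\frac{2m_t^2}{m_W^2+m_{b\ell}^2}\,\frac{E_\ell}{E_t}.
\end{equation}
On the hadronic side we use Tweedie's optimal analyzer $\vec q$, whose
root-mean-square length is $0.64$ \cite{Tweedie}. For chirality $\pm$, the
decay distribution averaged over azimuths is
$(1\pm\cos\theta_\ell)(1\pm q_z)$ times the unpolarized one. The variable
$\omega=\cos\theta_\ell+q_z$ then has
\begin{equation}
\langle\omega\rangle_\pm=\pm\frac{1+0.64^2}{3},\qquad
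\langle\omega^2\rangle_\pm=\frac{1+0.64^2}{3}+\frac29\,(0.64)^2 ,
\end{equation}
so that $I=\langle\omega\rangle_\pm^2/\langle\omega^2\rangle_\pm=0.39$.

Now sum $f\omega$ over the events. QCD top production contributes zero on
average, at any normalization and for any mass spectrum. The signal
contributes $\langle\omega\rangle_+(Q+E)$. The variance is at most
$\langle\omega^2\rangle(Q+E)$, taking the fakes to have no larger a spread
in $\omega$ than real tops. Hence
\begin{equation}
Z_{\rm hel}^2\ \ge\ I\,Q ,
\end{equation}
which gives the second row of Table~\ref{tab}. For a brane $t_R$ with
$\Gamma=0.17M$ and $b=3$, the polarization alone reaches $5\sigma$ at
$M\simeq6.1$ TeV. At that point the minimum polarization rises from 6\% to
38\% across the window. This estimate assumes ideal reconstruction of
$\omega$. It also assumes that the electroweak polarization and the mean
$\omega$ of the fakes have been subtracted.

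\section{Conclusions}

We have shown that placing the light quarks and the top at opposite ends of
an extra dimension forces a minimum excess of top pairs. For a fully
composite $t_R$ the minimum is Eq.~\eqref{eq:bound2}, which depends only on
the mass and width of the lightest KK-gluon. For bulk tops the rate and
polarization obey Eqs.~\eqref{eq:bound1} and \eqref{eq:bound3}. A search for
this minimum signal tests all warp factors together.

Our estimate of the reach is about 7.5 TeV from the rate and 6 TeV from the
helicity. The CMS projection of 5.7 TeV \cite{HL} includes detector effects
and systematic errors, while these figures do not. A detector-level study is
needed to learn how much of the difference survives, and we claim no new
exclusion from existing data.

Finally, we comment on related work. Interference with QCD was computed for
particular couplings in Refs.~\cite{LST,interference}, and Ref.~\cite{LST}
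proposed its sign as a test of fermion localization. The use of the
high-energy tail for heavy gluons appears in Ref.~\cite{Farina}, and top
polarization as a discovery tool in Ref.~\cite{Agashe}. Sum rules and form
factors for general metrics were studied in Ref.~\cite{general}, and the
relation between couplings and vector meson dominance in Ref.~\cite{HYS}.
The factorization in Eq.~\eqref{eq:G} is classical in the theory of the
inhomogeneous string \cite{KK}. What is new here, to our knowledge, are the
sharp inequalities for the complete tower, their extension to finite widths
and to helicity, and the resulting geometry-independent test.

\appendix
\section{Formalism}
\label{app}

We first derive Eqs.~\eqref{eq:G} and \eqref{eq:product}, allowing $\mu$ to
have complex weights on the branes. By Eq.~\eqref{eq:uv}, the combination
$u_sB_s+v_sA_s$ has zero derivative in the bulk. Its limits at the two ends
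are $\int v_s\,d\mu$ and $\int u_s\,d\mu$, so both equal $D(s)$. The
Wronskian is therefore $u_sv_s'-u_s'v_s=sD$. It follows that
$u_s(\xi_<)v_s(\xi_>)/D$ obeys both boundary conditions and solves
$(\partial_\xi^2+s\,d\mu/d\xi)\,G=s\,\delta(\xi-\xi')$. This is the equation
satisfied by the propagator in Eq.~\eqref{eq:F}. The massive modes are the
zeros of $D$.

Now iterate Eq.~\eqref{eq:uv}. The coefficient of $(-s)^k$ in $D$ is an
integral over $k+1$ strictly ordered points with measure $d\mu$, and over
$k$ ordered points between them with measure $d\xi$. Its modulus is at most
\begin{equation}
\frac{\|\mu\|^{k+1}R^k}{(k+1)!\,k!},
\end{equation}
where $\|\mu\|$ is the total variation. So $D$ is an entire function of
order at most $1/2$, and it depends continuously on $\mu$. The continuity
justifies the two-site limit. Since $D(0)=\int d\mu\ne0$, Hadamard's theorem
gives $D(s)=D(0)\prod_n(1-s/s_n)$, with no exponential factor.

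At a zero $s_n$, multiplying the mode equation by $\bar u$ and integrating
gives
\begin{equation}
\int|u'|^2\,d\xi=s_n\int|u|^2\,d\hat\mu .
\end{equation}
The last integral has positive real part and non-negative imaginary part,
and $s_n\ne0$. Hence ${\rm Re}\,s_n>0$ and ${\rm Im}\,s_n\le0$.

It remains to prove Eq.~\eqref{eq:compare}, for real $\mu$. By the Sturm
oscillation theorem, the first massive mode $u_*$ has exactly one node
\cite{KK}. So $A_*$ increases up to the node and then decreases, ending at
$D(m_1^2)=0$. It is therefore positive for $0<\xi<R$. Since
$v_*=u_*/u_*(R)$ with $u_*(R)<0$, we also have $B_*=A_*/|u_*(R)|$.

Let $W=u_sA_*-u_*A_s$. From Eq.~\eqref{eq:uv},
\begin{equation}
dW=(m_1^2-s)\,A_sA_*\,d\xi,\qquad
d\Big(\frac{A_s}{A_*}\Big)=\frac{W}{A_*^2}\,d\mu .
\end{equation}
As $\xi\to0$ we have $W\to0$ and $A_s/A_*\to1$. Take $s\le m_1^2$. As long
as $A_s>0$, the first equation gives $W\ge0$, and the second shows that
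$A_s/A_*$ is non-decreasing. Then $A_s\ge A_*>0$, so $A_s$ cannot have a
first zero in the interior, and the conclusion holds for all $0<\xi<R$.
Exchanging the two branes gives the statement for $B_s$.

\end{document}
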